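# Extending the HL-LHC Reach for Long-lived Particles with a Proper-Time Bound on Standard Model Tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgs decays to long-lived particles, $h\to XX$ with $X\to b\bar b$, are a leading target for the High-Luminosity LHC (HL-LHC). We propose to tag displaced tracks by their momentum transverse to the line from the collision point. We prove a bound on this momentum for Standard Model decay chains in a solenoidal field, in which heavy flavor enters only through its proper time. In the idealized background model of the CMS High Granularity Calorimeter (HGCAL) study of Liu, Liu, Wang and Wang, fewer than 0.01 Standard Model tracks are then tagged in $3\ \mathrm{ab}^{-1}$, and fewer than 0.07 fake-track vertices survive. Neither bound assumes that cuts factorize. For $m_X=50$ GeV, a semi-analytic signal estimate gives a reach of $\mathrm{BR}(h\to XX)\simeq1.1\times10^{-7}$ at $c\tau_X=1$ m, five times better than the HGCAL projection. A transverse version of the tag, whose bound holds at any pileup, gains a factor of three. There is no gain at $m_X=20$ GeV.

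## I. Introduction

Many hidden-sector models predict long-lived particles (LLPs) in Higgs decays [2]. ATLAS and CMS search for them in the tracker and in the muon system [3]. For the HL-LHC, Liu, Liu, Wang and Wang [1] proposed to select five displaced tracks that reach the HGCAL. Their Table V gives $5.3\times10^6\times\mathrm{BR}$ signal events for $m_X=50$ GeV and $c\tau_X=1$ m, with negligible background. Three events then correspond to $\mathrm{BR}=5.7\times10^{-7}$.

Other proposals use timing [4,5], the CMS muon system [6] or dedicated detectors [7,8]. For example, Refs. [5] and [8] quote best reaches of $2\times10^{-2}$ and $5\times10^{-5}$. Displaced-track triggers with high signal efficiency are studied in Refs. [9], which do not bound the offline background below one event. We know of no projection stronger than that of Ref. [1] for $c\tau_X\lesssim1$ m.

Our variable is the momentum $k$ of a track transverse to its line of sight from the collision point. For a single decay, its endpoint underlies the Armenteros–Podolanski plot [10] and the corrected vertex mass [11]. Kinematics alone allows a $b$ hadron to produce $k\approx3$ GeV. We show that producing a large $k$ at a large distance also costs proper time, whatever the boost. The exponential decay law then lowers the allowed $k$ to about 2 GeV in the outer tracker, strange decays and magnetic bending included. A heavy $X$ often exceeds this value.

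**Table I.** Projected 95% CL reach in $\mathrm{BR}(h\to XX)$ for $m_X=50$ GeV in gluon fusion. Here $n$ is the number of tagged tracks required.

| $c\tau_X$ | 0.1 m | 0.3 m | 1 m | 10 m | 1 km |
|---|---|---|---|---|---|
| Spatial tag, $n=1$ | $1.7\times10^{-7}$ | $7.9\times10^{-8}$ | $1.1\times10^{-7}$ | $7.2\times10^{-7}$ | $6.8\times10^{-5}$ |
| Spatial tag, $n=2$ | $3.5\times10^{-7}$ | $1.4\times10^{-7}$ | $1.8\times10^{-7}$ | $1.2\times10^{-6}$ | $1.2\times10^{-4}$ |
| Transverse tag, $n=1$ | $2.9\times10^{-7}$ | $1.3\times10^{-7}$ | $1.8\times10^{-7}$ | $1.2\times10^{-6}$ | $1.2\times10^{-4}$ |
| Transverse tag, $n=2$ | $5.9\times10^{-7}$ | $2.3\times10^{-7}$ | $3.1\times10^{-7}$ | $2.1\times10^{-6}$ | $2.0\times10^{-4}$ |
| Ref. [1] | | | $5.7\times10^{-7}$ | | few $\times10^{-4}$ |

The background bounds behind Table I are proved within the model of Sec. II. The signal efficiencies are estimates, evaluated from closed formulas without simulation.

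Section II sets up the analysis. Section III defines the tag and bounds the backgrounds. Section IV derives the reach, and Sec. V concludes.

## II. Analysis framework

### A. Signal model: Higgs decay to long-lived scalars

The scalar $X$ is neutral and decays to $b\bar b$. We use the normalization of Ref. [1], namely $1.3\times10^8$ gluon-fusion Higgs bosons in $3\ \mathrm{ab}^{-1}$. We set $c=1$ in formulas.

### B. Modeling the detector

The field is uniform and axial, with $B=3.8$ T, so $eB=1.14$ GeV/m. Particles stop at the cylindrical radius $r=1.2$ m. We idealize the relevant CMS Phase-2 tracker layers [12] as cylinders of radius
$$R=0.105,\ 0.147,\ 0.23,\ 0.36,\ 0.51\ \mathrm m,$$
followed by three more. Tracks are timed for $|\eta|<3$, in the barrel timing layer or in the HGCAL.

As in Ref. [1], only the direction of a track is smeared, and interactions with material are assumed to be vetoed. We depart from Ref. [1] in two ways. We include the barrel, and we take the direction from the tracker, a possibility noted in its conclusions. We assume Gaussian errors of width $0.002\,p_T$ on each momentum component transverse to the line of sight.

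### C. Signal and background description

**The signal.** We describe $X\to b\bar b$ by two back-to-back collinear jets with isotropic orientation. Let $p^*$ be the momentum of a track in the $X$ frame, and let $x=2p^*/m_X$.

In $Z\to b\bar b$ events there are about 3.4, 0.9 and 0.3 charged particles above $x=0.1$, 0.2 and 0.3 [13]. This is close to $13\,e^{-x/0.075}$. We allow a 10% loss for $K_S^0$ and $\Lambda$ daughters, and 15% for acceptance and track cuts. For $m_X=50$ GeV, usable tracks are then modeled as a Poisson process with
$$N(>p^*)=10\,e^{-p^*/1.875\,\mathrm{GeV}}.\tag{1}$$

We give $X$ a representative transverse momentum of 40 GeV, which includes the Higgs recoil. Its rapidity is Gaussian with width 1.65, made up of 1.6 from Higgs production and 0.4 from the decay.

**Standard Model background.** We include all $2.4\times10^{17}$ inelastic collisions, with arbitrary production kinematics. We use only two facts about them:

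- They contain at most $6\times10^{15}$ $b$ hadrons, since $\sigma_{b\bar b}<1$ mb [14].
- They contain on average fewer than ten tracks with $p_T>2.2$ GeV each.

We call weakly decaying $b$ and $c$ hadrons and $\tau$ leptons *heavy*. Charged pions, kaons, hyperons, nucleons, muons, electrons and photons are *light*. Shorter-lived states are merged into the process that creates them. The line of descent of a track thus consists of heavy particles, possibly none, followed by light ones.

**Fake-track background.** We adopt the model of Ref. [1], which has $10^{12}$ bundles of five independent fake tracks. Each is a helix of radius $R_c\ge1.75$ m. Its signed impact parameter is uniform on $1\ \mathrm{mm}<|d_0|<0.15$ m. Its $z_0$ and $t_0$ are independent and uniform on intervals of length 0.3 m and 12 ns.

### D. Triggering strategy

We assume the second gluon-fusion trigger of Ref. [1], now including the barrel. It requires five displaced tracks with $p_T>1$ GeV forming a vertex, and has no $H_T$ cut.

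We accept vertices with $0.105<r<0.51$ m and $|z|<1.5$ m. In the barrel this leaves at least four outer-tracker layers. Section IV also gives the result when five are required.

## III. The kinematics of signal and backgrounds

### A. The tagging variable

We treat two versions of the tag together.

- In the **spatial** version, $\mathbf x$ and $\mathbf p$ are three-vectors, and the origin is the collision that produced the track. This is the single-collision setting of Ref. [1].
- In the **transverse** version, $\mathbf x$ and $\mathbf p$ are projected on the plane perpendicular to the beam. All collisions then share the origin, up to the negligible beam width, so this version holds at any pileup.

In both cases let
$$L=|\mathbf x|,\quad p=|\mathbf p|,\quad E=\sqrt{m^2+p^2},\quad p_\parallel=\mathbf p\cdot\mathbf x/L,\quad k=\sqrt{p^2-p_\parallel^2}.$$
For a track crossing a layer of radius $R$, define
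$$W=0.07\ \mathrm{GeV\,m},\qquad u=\frac{W\,(p+0.74\ \mathrm{GeV})}{L},$$
$$\mu=\begin{cases}eB\max(R,\,0.36\ \mathrm m)&\text{spatial,}\\ eBR/2&\text{transverse,}\end{cases}\qquad K(u)=\begin{cases}0.42\ \mathrm{GeV}&0.1\le u/\mathrm{GeV}^2\le4,\\0.74\ \mathrm{GeV}&\text{otherwise.}\end{cases}$$

A track is **tagged** if $p_T>2.2$ GeV and, at its hit on the first layer outside the vertex,
$$k>K(u)+\mu+\sqrt{2u}+0.02\,p_T.\tag{2}$$
The four terms allow for light decays, magnetic bending, heavy decays and resolution.

We select events with five tracks, at least $n$ of them tagged, that pass the following vertex test.

1. All five pass within 2.5 mm of a common point on a transverse square grid of spacing 2 mm.
2. At their closest approach to that point, their $z$ values span less than 2 cm and their times span less than 0.3 ns.

### B. The bound for Standard Model decay chains

Let $b=eB\times1.2\ \mathrm m=1.37$ GeV. For a line of descent whose heavy members have masses $m_a$ and live for proper times $s_a$, define
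$$A=\sum_a\frac{m_a^2+b^2}{2m_a}\,s_a.\tag{3}$$

**Theorem.** *Suppose that a Standard Model particle with $p_T>2.2$ GeV crosses a layer of radius $R\le0.51$ m, and that $A\le W$. Then, in both versions,*
$$k\le K(u)+\mu+\sqrt{2u}.\tag{4}$$

*Proof.* We first record how the variables change.

In flight, $p$ is constant and $d\mathbf x/ds=\mathbf p/m$. The azimuthal momentum obeys $|p_\phi|\le k$, so the Lorentz force gives
$$\left|\mathbf x\cdot\frac{d\mathbf p}{ds}\right|\le\frac{eBr\,|p_\phi|}{m}\le\frac{eBr\,k}{m}.\tag{5}$$

In a decay, the boost from the parent frame gives each daughter
$$\mathbf p_d=\lambda\,\mathbf p_{\rm parent}+\mathbf q,\qquad \lambda=\frac{E_d^*+E_d^{\rm lab}}{M+E^{\rm lab}_{\rm parent}}\in(0,1],\qquad|\mathbf q|\le p_d^*.\tag{6}$$
Here $M$ is the parent mass, and stars refer to the parent frame. We also have $\sum_dE_d\le E_{\rm parent}$. In the transverse version this is the superadditivity of transverse mass.

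*Step 1: the heavy stage.* Let $G=LE-\mathbf x\cdot\mathbf p\ge0$. It vanishes at the collision. In a decay the daughters' values sum to at most the parent's, so $G$ cannot increase there.

In flight, use Eq. (5) and $Ep_\parallel\le(E^2+p_\parallel^2)/2$ to get
$$\frac{dG}{ds}=\frac{Ep_\parallel-p^2}{m}-\mathbf x\cdot\frac{d\mathbf p}{ds}\le\frac{m^2-k^2+2bk}{2m}\le\frac{m^2+b^2}{2m}.$$
Hence $G\le A\le W$ throughout the heavy stage, and at the birth of the first light particle.

*Step 2: the start of the light stage.* Let $j$ be $L$ times the distance from $\mathbf p$ to the ray $\{t\mathbf x:t\ge0\}$. Thus $j=Lk$ for an outgoing particle ($p_\parallel>0$), and $j=Lp$ for an ingoing one ($p_\parallel\le0$). We have
$$j^2\le2Lp\,G,\qquad j\le\frac pm\,G.\tag{7}$$
For outgoing particles these follow from $k^2\le2p(E-p_\parallel)$ and from $p\sin\alpha/(E-p\cos\alpha)\le p/m$. For ingoing particles they follow from $G\ge LE$.

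Weight each light ancestor by $\Lambda\le1$, the product of the factors $\lambda$ of all later decays. The rescaled momentum $\Lambda\mathbf p$ changes at each decay only by a kick $\Lambda_d\mathbf q$.

Let $\kappa$ be the running sum of the lengths of these kicks. The Appendix shows that its final value is at most $K_0$. Here $K_0=0.74$ GeV if the first light particle is an $\Omega$ baryon, and $K_0=0.42$ GeV otherwise. With $p_f$ the final momentum, the triangle inequality gives
$$\Lambda p\le p_f+K_0,\qquad\Lambda p-\kappa\ge p_f-K_0>1.46\ \mathrm{GeV}.\tag{8}$$

*Step 3: a monotone quantity.* Set $F(L)=eBL^2/2$ in the transverse version and $F(L)=\mu L$ in the spatial version. Define
$$Z=\Lambda j-F(L)-\kappa L,\qquad Z_+=\max(Z,0).$$
For now assume that

$(*)$ the line of descent never has radial momentum $p_r\le0$ at $r\ge0.36$ m.

Then $r\le\max(R,0.36\ \mathrm m)$ up to the hit, so $eBr\le F'(L)$ in both versions. We claim that neither $Z_+$ nor $Z_+/\sqrt L$ ever increases.

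- *At a decay.* Distance to a convex cone is homogeneous and 1-Lipschitz. So $\Lambda j$ grows by at most $L\Lambda_d|\mathbf q|$, which is exactly the growth of $\kappa L$.
- *In outgoing flight.* From $j^2=L^2p^2-(\mathbf x\cdot\mathbf p)^2$ we get $dj^2/ds=-2(\mathbf x\cdot\mathbf p)(\mathbf x\cdot d\mathbf p/ds)$. Equation (5) then gives $|dj|\le eBr\,dL\le dF$. So $Z$ does not increase, while $L$ does.
- *In ingoing flight.* Here $Z=L(\Lambda p-\kappa-F/L)$. By Eq. (8), both $Z$ and $Z/\sqrt L$ are increasing functions of $L$, and $L$ is decreasing. The spatial case uses $\mu<0.6$ GeV. The transverse case uses $L<0.36$ m, which follows from $(*)$.

Evaluating at the birth of the first light particle, Eqs. (7) and (8) give
$$\frac{Z_+}{\sqrt L}\le\sqrt{2W(p_f+0.74\ \mathrm{GeV})}.\tag{9}$$
If that particle is an $\Omega$, they also give
$$Z_+\le\frac{W(p_f+0.74\ \mathrm{GeV})}{m_\Omega}.\tag{10}$$

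*Step 4: verifying $(*)$.* Work in the transverse version, and suppose that $(*)$ fails. Consider the first moment at which it does.

If the particle is heavy, then $G\ge rm>0.6$ GeV m, contradicting Step 1.

If it is light, the transverse form of Step 3 holds up to that moment, since it needs $(*)$ only for earlier ingoing flight. In units of GeV and meters, Eqs. (8) and (9) then give
$$\sqrt r\,(p_T-0.74-0.57r)\le\sqrt{0.14\,(p_T+0.74)},\qquad0.36\le r\le1.2.$$
At $p_T=2.2$ the right side is 0.64. The left side is concave in $r$, with endpoint values 0.75 and 0.85. It also grows faster with $p_T$. This is a contradiction, so $(*)$ holds.

*Step 5: the hit.* At the hit $\Lambda=1$ and $F/L=\mu$, so $k\le j/L\le K_0+\mu+Z_+/L$. Equation (9) gives $Z_+/L\le\sqrt{2u}$. This proves Eq. (4) except for an $\Omega$ line with $0.1\le u\le4$.

In that case Eq. (10) gives $Z_+/L\le u/m_\Omega$. The inequality $0.74+u/1.67\le0.42+\sqrt{2u}$ holds at $u=0.1$ and $u=4$, and hence between them by concavity. ∎

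### C. Background rates

**Standard Model tracks.** By the Theorem, a tagged track requires either $A>W$ or a ten-standard-deviation measurement error.

Each term of Eq. (3) is an exponential random variable with mean $a=(m^2+b^2)\tau/2m$. Measured masses and lifetimes [15] give the following upper bounds.

| Particle | $B_c$ | other $b$ hadrons | charm hadrons | $\tau$ |
|---|---|---|---|---|
| $a$ (MeV m) | 0.51 | 1.6 | 0.45 | 0.13 |

The decay tree of a $b$ hadron contains at most one $B_c$, one other $b$ hadron, three charm hadrons and three $\tau$ leptons. The sum of Eq. (3) over the whole tree bounds $A$ for every line in it.

Condition on all terms except the one with mean $a_1=1.6$ MeV m. Then
$$P(A>W)\le e^{-W/a_1}\prod_{i\ge2}\Big(1-\frac{a_i}{a_1}\Big)^{-1}<6\,e^{-43.75}\simeq6\times10^{-19}.$$
For $6\times10^{15}$ $b$ hadrons this gives fewer than $4\times10^{-3}$ events. Trees that start from charm or $\tau$ have an exponent above 100 and are negligible.

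A two-component Gaussian error exceeds ten standard deviations with probability $e^{-50}$. For $2.4\times10^{18}$ tracks and four layers this adds $2\times10^{-3}$ events. Therefore
$$N_{\rm SM}<0.01.\tag{11}$$

**Fake tracks.** Fix a grid point $\mathbf v$, and fix all parameters of a fake track except $d_0$. Varying $d_0$ moves the center of its circle along a line through the origin. Let $v_\perp$ be the distance from $\mathbf v$ to this line, and $D$ the distance from $\mathbf v$ to the center.

The track passes the first part of the vertex test only if $|D-R_c|<2.5$ mm. In that range
$$\frac{dD}{dd_0}=\sqrt{1-v_\perp^2/D^2}\ge0.956,$$
because $v_\perp\le0.51$ m and $R_c\ge1.75$ m. The probability is therefore at most $5/(0.956\times298)<0.0176$.

Given the transverse parameters and $\eta$, the $z$ and $t$ values at closest approach are shifts of $z_0$ and $t_0$. Five independent variables with densities at most $1/\ell$ span less than $\delta$ with probability at most $5(\delta/\ell)^4$. To see this, choose which of the five is smallest.

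There are fewer than $2.06\times10^5$ grid points, so
$$N_{\rm fake}\le10^{12}\times2.06\times10^5\times0.0176^5\times5\Big(\frac{0.02}{0.3}\Big)^4\times5\Big(\frac{0.3}{12}\Big)^4<0.07.\tag{12}$$

### D. Correlations between the cuts

Reference [1] estimates its QCD background from the fifth power of a single-track efficiency. It estimates its fake background from a product of single-cut efficiencies. Its simulation could not test the first approximation for five tracks at the cut used.

Neither approximation is needed here. Equation (11) counts individual tracks, so it holds under any correlation among them. Equation (12) uses only the independence that defines the fake-track model.

## IV. The results

### A. Cut efficiencies

Boosts along the $X$ flight direction leave $k$ unchanged. A track therefore starts with $k=\nu p^*$, where $\nu$ depends on the jet axis in the $X$ frame.

For the spatial tag, $\nu=\sin\theta^*$. For the transverse tag, $\nu$ is the absolute azimuthal component of the axis, which is uniform on $[0,1]$. We use three bins of width 0.2 centered on $\nu=0.9,\ 0.7,\ 0.5$, and discard $\nu<0.4$. Their weights are $(0.6,\,0.2,\,0.117)$ for the spatial tag and $(0.2,\,0.2,\,0.2)$ for the transverse tag.

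We make two further approximations.

- **Propagation to the layer.** The product $Lk$ is conserved up to a magnetic shift, which we neglect because its sign flips with the charge. So $k=\rho\nu p^*$ at the layer. We take $\rho$ to be the mid-gap radius divided by $R$, for both tags.
- **Laboratory momentum.** We set $p_T=1.25\,p^*$ and $p/L=1.25\,p^*/R$. For $p_T^X/m_X=0.8$, the rms value of $p_T/p^*$ is $\sqrt{0.64+2.64/3}=1.23$. In the spatial case the jet average of $p/L$ is about $0.8\,p^*/(\beta_XR)\le1.28\,p^*/R$.

Equation (2) then becomes $p^*>p^*_{\min}$, where, in GeV and meters,
$$(\rho\nu-0.025)\,p^*_{\min}=K+\mu+\sqrt{0.14\,(1.25\,p^*_{\min}+0.74)/R}.\tag{13}$$
We take $K=0.42$, except at $R=0.147$ m, where we use 0.74 throughout.

With $N=N(>p^*_{\min})$ from Eq. (1), the probabilities of at least one and at least two tags are
$$\Pi_1=\langle1-e^{-N}\rangle_\nu,\qquad\Pi_2=\langle1-(1+N)e^{-N}\rangle_\nu.$$

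For the rapidity acceptance $a_y$ we require $|y_X|<1.8$. In the last gap we require $|y_X|<1.51$, which corresponds to $|z|<1.5$ m at mid-gap. The probability of decaying between radii $r_1$ and $r_2$ is
$$P_r=e^{-r_1/(0.8c\tau_X)}-e^{-r_2/(0.8c\tau_X)}.$$

**Table II.** Ingredients of the signal efficiency. Thresholds are in GeV, for $\nu=0.9,\ 0.7,\ 0.5$.

| Gap (m) | $a_y$ | $P_r$ at 1 m | Spatial $p^*_{\min}$ | $\Pi_1,\ \Pi_2$ | Transverse $p^*_{\min}$ | $\Pi_1,\ \Pi_2$ |
|---|---|---|---|---|---|---|
| 0.105–0.147 | 0.725 | 0.045 | 5.00, 7.35, 12.7 | 0.338, 0.096 | 4.36, 6.48, 11.4 | 0.184, 0.060 |
| 0.147–0.23 | 0.725 | 0.082 | 3.70, 5.41, 9.28 | 0.544, 0.265 | 3.14, 4.64, 8.12 | 0.308, 0.155 |
| 0.23–0.36 | 0.725 | 0.113 | 3.03, 4.33, 7.23 | 0.666, 0.409 | 2.64, 3.80, 6.43 | 0.385, 0.225 |
| 0.36–0.51 | 0.640 | 0.109 | 2.80, 3.93, 6.33 | 0.712, 0.469 | 2.30, 3.25, 5.32 | 0.444, 0.287 |

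The mean number of tracks with $p_T>1$ GeV is $N(>0.8\ \mathrm{GeV})=6.5$. At least five are present with probability $f=0.776$. Having five tracks and having $n$ tags are both increasing events of the Poisson process. By the Harris–FKG inequality [16], their joint probability is at least $f\,\Pi_n$.

The efficiency for one $X$, and its value without the rapidity requirement, are
$$\epsilon_X=f\sum_{\rm gaps}a_yP_r\Pi_n,\qquad\hat\epsilon_X=f\sum_{\rm gaps}P_r\Pi_n.$$
The two decays are independent at fixed rapidities, so both pass with probability at most $\epsilon_X\hat\epsilon_X$. We therefore use the event efficiency
$$\epsilon=\epsilon_X\,(2-\hat\epsilon_X).\tag{14}$$

At $c\tau_X=1$ m, the spatial tag with $n=1$ has $\epsilon_X=0.114$ and $\hat\epsilon_X=0.165$, so $\epsilon=0.21$. The transverse tag has $\epsilon=0.13$. The corresponding efficiency in Ref. [1] is 0.041.

### B. The reach

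Equations (11) and (12) give fewer than 0.08 background events. With no event observed, the 95% CL limit is
$$\mathrm{BR}(h\to XX)=\frac{3}{1.3\times10^8\,\epsilon},$$
which yields Table I. The best value, $7.9\times10^{-8}$, is within a factor of 3.5 of the limit that a perfectly efficient search would set with this Higgs sample.

Table III shows how the gain over Ref. [1] depends on the signal inputs.

**Table III.** The gain $\epsilon/0.041$ at $c\tau_X=1$ m, for $n=1$ unless stated.

| Variation | Spatial | Transverse |
|---|---|---|
| Nominal | 5.1 | 3.1 |
| All $p^*_{\min}$ raised by 25% | 4.1 | 2.4 |
| Normalization of Eq. (1) lowered by 25% | 3.2 | 1.9 |
| Five outer layers required ($r<0.36$ m) | 3.5 | 2.0 |
| Two tagged tracks | 3.1 | 1.8 |

We also checked the use of a single $p_T^X$. Replacing it in $P_r$ and $a_y$ by an equal mixture of 22 and 56 GeV changes the nominal spatial result by about 1%.

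The improvement is specific to heavy $X$. At $m_X=20$ GeV the threshold lies in the far tail of the track spectrum, and the selection of Ref. [1] remains better. For $c\tau_X\gtrsim10$ m, muon systems and dedicated detectors [4,6,7] can be comparable or stronger, and we claim no advantage over them.

## V. Conclusion

We have bounded the momentum that a Standard Model decay chain can give a track transverse to its line of sight. The bound is independent of production kinematics and depends on heavy flavor only through proper time. It replaces an extrapolation of the QCD background over some seventeen orders of magnitude by an inequality. For a 50 GeV scalar with $c\tau_X=1$ m, it improves the strongest projection known to us by an estimated factor of five, or three with the tag that holds at any pileup.

Several effects lie outside the model, and a detector study must address them.

- **Material and mixed vertices.** As in Ref. [1], we do not bound material interactions, non-Gaussian errors, or vertices that mix real and fake tracks. With $n=1$, one anomalous track attached to a real vertex would pass. With $n=2$, two are needed.
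- **Trigger and tracking.** Tagged tracks cross the layers at sizable angles. The efficiency of the hardware track finder for such tracks is modeled neither here nor in Ref. [1].
- **Fragmentation.** Equation (1) and the collinear approximation should be replaced by a parton shower. This would change the signal efficiency but not the background bounds.

## Appendix: The total kick from light decays

By Eq. (6), the accumulated kick obeys $\kappa_d\le\lambda\,\kappa_{\rm parent}+p_d^*$. Let $M_0$ be the mass of the first light particle. All numbers are in GeV.

*Mesons and leptons.* The chain $\pi\to\mu\to e$ contributes at most $0.030+0.053=0.083$, which also covers $\pi\to e$. A kaon decay contributes at most $m_K/2=0.249$. A line that starts from a kaon therefore has $\kappa\le0.34$.

*Lines that remain baryons.* A step from mass $M$ to mass $m$ has
$$p^*\le\frac{M^2-m^2}{2M}\le M-m.$$
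The sum telescopes to at most $M_0-m_p$. This is 0.384 for $\Xi$ and 0.735 for $\Omega$.

*Lines that leave a baryon of mass $M$.* The factors $\lambda$ of all daughters sum to one, and the baryon daughter has $\lambda\ge(E^*-p^*)/M\ge m_p^2/M^2$. Any other daughter therefore has $\lambda\le1-m_p^2/M^2$. It also has $p^*\le(M^2-m_p^2)/2M$.

If this daughter is not a kaon, then
$$\kappa\le\Big(1-\frac{m_p^2}{M^2}\Big)\Big(M_0-\frac M2\Big)+0.083.$$
Over the baryons that can occur, this is at most 0.412 for $M_0\le m_\Xi$, and 0.66 for $\Omega$. A kaon arises only in $\Omega\to\Lambda K$, where $p^*=0.211$, so $\kappa\le0.56$.

Hence $K_0=0.74$ for lines that start from an $\Omega$, and $K_0=0.42$ for all others.
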